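\documentclass[letterpaper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Sg}{\Sigma}
\newcommand{\D}{\Delta}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\inte}{\mathsf{int}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Short Proofs of Explicit Bounds for Graph Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geelen, Huynh and Richter showed that a linkage in a surface can be moved, by a homeomorphism fixing the boundary, so that each of its paths meets a given non-separating path at most twice. They deduced that a vertex of an embedded graph surrounded by $t$ nested cycles is redundant for $k$-linkages, where $t$ is computable from $k$ and the surface.

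We give short proofs of both theorems. The first comes from a local move at three consecutive crossings. The second no longer depends on the first: we encode the linkage as a quadratic word equation, and use only Euler's formula and Menger's theorem. Combining the two arguments gives a single exponential value of $t$, as first obtained by Mazoit.
\end{abstract}

\maketitle

\section{Introduction}
The graph minor algorithms of Robertson and Seymour~\cite{gm13} work by repeatedly deleting a vertex that cannot affect the answer. Their correctness depends on a result from~\cite{gm7}: in a graph drawn on a surface, a vertex surrounded by enough nested cycles is not needed to link $k$ given pairs of vertices. That proof does not say how many cycles are enough. Geelen, Huynh and Richter~\cite{ghr} found the first explicit bound for all surfaces, by way of a theorem on untangling curves. In this paper we give simpler proofs of both of their main theorems.

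We begin with the definitions, which follow~\cite{ghr}. Surfaces are compact and connected, and need not be orientable. We write $\bd$ for boundary and $\inte$ for interior. Let $\Sg$ be a surface.
\begin{itemize}
\item A \emph{$\bd$-path} is a simple arc that meets $\bd(\Sg)$ exactly in its ends, or a single point of $\bd(\Sg)$. It is \emph{non-separating} if its complement is connected.
\item A \emph{linkage} of size $k$ in $\Sg$ is a set of $k$ disjoint $\bd$-paths.
\item A \emph{$\bd$-homeomorphism} is a homeomorphism $\Sg\to\Sg$ that is the identity on $\bd(\Sg)$.
\end{itemize}
We identify a linkage with the union of its paths. Here is the first theorem.

\begin{theorem}[\cite{ghr}]\label{bound}
Suppose that $\cL$ and $\cM$ are linkages of sizes $k$ and $n$ in a surface $\Sg$, that they have no common end, and that $\Sg-\cM$ is connected. Then some $\bd$-homeomorphism $\phi$ satisfies $|\phi(\cL)\cap\cM|\le k(3^n-1)$.
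\end{theorem}

The difficulty lies in the case $n=1$, which is settled in~\cite{ghr} by a triple induction and a case analysis over the topological types of the paths. Matou\v{s}ek, Sedgwick, Tancer and Wagner~\cite{untangling} obtain a bound of $O((k+n)^4)$, without the connectivity hypothesis, by a longer argument. We instead reconnect the path of $\cM$ inside a small disk. The reconnection follows the two cases in Lickorish's argument~\cite{lickorish} for closed curves on orientable surfaces, and a related mod $2$ argument appears in~\cite[Section~5]{untangling}. Our observation is that no such reconnection changes the type of a non-separating path, on any surface. Thus the types never have to be listed.

For the second theorem, let $G$ be a graph embedded in $\Sg$.
\begin{itemize}
\item A \emph{pattern} of size $k$ is a family $\Pi$ of $k$ disjoint sets, each consisting of one or two vertices. These vertices are the \emph{terminals}.
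\item A \emph{$\Pi$-linkage} consists of $k$ disjoint paths of $G$ whose sets of ends are the members of $\Pi$.
\item A vertex $v$ is \emph{redundant} if either $G$ has no $\Pi$-linkage or some $\Pi$-linkage avoids $v$.
\item A vertex $v$ is \emph{$t$-protected} if $t$ disjoint cycles of $G$ bound closed disks $\D_1\subset\dots\subset\D_t$ with $v\in\D_1$ and with no terminal in $\inte(\D_t)$.
\end{itemize}

\begin{theorem}[\cite{ghr}]\label{protect}
There is a computable function $t(\Sg,k)$ such that, for every graph embedded in a surface $\Sg$ and every pattern of size $k$, each $t(\Sg,k)$-protected vertex is redundant.
\end{theorem}

The bound in~\cite{ghr} is of tower type. Mazoit~\cite{mazoit} simplified the proof and obtained $2^{O(k+g)}$, where $g$ is the Euler genus of $\Sg$. Both proofs take the case $n=1$ of Theorem~\ref{bound} as input, sort edges into homotopy classes, and reroute the linkage through the ends of all these classes at once. For the plane, Adler et al.~\cite{adler} reroute inside a single grid whose columns belong to the linkage. Recently, Cavallaro et al.~\cite{cavallaro} proved a bound of $2^{\mathrm{poly}(k)}$ in the corresponding theorem for arbitrary graphs, using graph minor structure theory.

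Our proof of Theorem~\ref{protect} uses neither Theorem~\ref{bound}, nor homotopy, nor the classification of surfaces. Like~\cite{adler}, it works in a single grid. Label each column by the path containing it. The statement that the top and bottom rows carry the same labels is a word equation, which is short by Euler's formula. If the grid is wide, then this equation has a smaller solution, and that solution is a new linkage. The encoding of curves by word equations is due to Schaefer, Sedgwick and \v{S}tefankovi\v{c}~\cite{sss}, who applied it to string graphs; we have not seen it applied to redundant vertices. For $k\ge1$ we obtain
\[
t(\Sg,k)=(k+g+1)N+2,\qquad\text{where } N=2^{m^m}\text{ and } m=10k+6g.
\]
An optional last step, which does use Theorem~\ref{bound}, lowers $N$ to $k\,5^{5k+3g}$.

Section~\ref{untangle} proves Theorem~\ref{bound}, and Section~\ref{tools} collects three lemmas. Section~\ref{main} reduces Theorem~\ref{protect} to a statement about grids. Section~\ref{reroute} proves that statement and then improves the constant.

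\section{Untangling Paths}\label{untangle}
Paths consisting of one point play no role in Theorem~\ref{bound}, so we ignore them. We use the classification of surfaces in the following form.

\begin{theorem}\label{classification}
Let $S$ and $S'$ be surfaces of equal Euler characteristic, and let $f:\bd(S)\to\bd(S')$ be a homeomorphism. Suppose that both surfaces are non-orientable, or that both are oriented and $f$ respects the induced orientations of their boundaries. Then $f$ extends to a homeomorphism $S\to S'$.
\end{theorem}

This follows from the usual form (see~\cite{mt}) because holes can be permuted by sliding them, and a hole is reversed by sliding it around a one-sided curve.

\begin{lemma}\label{local}
Let $D$ be a closed disk in the interior of $\Sg$. Let $P$ and $P'$ be $\bd$-paths that coincide outside $\inte(D)$ and that each meet $D$ in finitely many disjoint chords. If $P$ is non-separating, then some $\bd$-homeomorphism maps $P$ to $P'$.
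\end{lemma}

\begin{proof}
Cut $\Sg$ along $P$ to obtain $S$, and along $P'$ to obtain $S'$. Both have Euler characteristic $\chi(\Sg)+1$.

The regions into which disjoint chords divide a disk can be $2$-coloured so that the colour switches across each chord. Along $\bd(D)$ the colour then switches exactly at the ends of the chords, and these ends are the same for $P$ and $P'$. Hence a $2$-colouring of $\Sg-P$ that switches exactly across $P$ can be altered inside $D$ to give one for $P'$, and conversely. It follows that $S'$ is connected, since $S$ is.

An orientation of $S$ either switches across all of $P$ or extends to $\Sg$. In the first case we alter it inside $D$ as above. So in both cases $S'$ has an orientation agreeing with it outside $D$. By symmetry, $S$ and $S'$ are either both non-orientable, or can be oriented so as to agree outside $D$.

The mod $2$ cycle $P+P'$ lies in $D$ and so is null-homologous. Therefore a local orientation at one end is carried by $P$ and by $P'$ to the same local orientation at the other end. In other words, the two copies of $P$ in $\bd(S)$ join the same pairs of corners as the two copies of $P'$ in $\bd(S')$. The identity on $\bd(\Sg)$ and a homeomorphism $P\to P'$ fixing the ends thus define a homeomorphism $f:\bd(S)\to\bd(S')$. In the oriented case $f$ respects the orientations, because each component of $\bd(S)$ contains an arc of $\bd(\Sg)$. Extend $f$ by Theorem~\ref{classification}, and reglue.
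\end{proof}

\begin{theorem}\label{single}
Let $P$ be a non-separating $\bd$-path in $\Sg$, and let $\cL$ be a linkage having no end in common with $P$. Then there is a $\bd$-homeomorphism $\phi$ such that every path of $\phi(\cL)$ meets $P$ in at most two points, all of them crossings.
\end{theorem}

\begin{proof}
By general position, some $\bd$-homeomorphic image of $\cL$ meets $P$ only in finitely many crossings. Replace $\cL$ by such an image with the fewest crossings, and suppose that some $L\in\cL$ crosses $P$ at least three times.

Take three crossings that are consecutive along $L$, and a thin disk $D$ around the subpath of $L$ joining them. We draw $D$ so that $\cL\cap D$ is one horizontal chord and $P\cap D$ consists of vertical chords $a_1b_1$, $a_2b_2$, $a_3b_3$, from left to right, with each $a_i$ on top. Complete $P$ to a directed cycle by an auxiliary edge joining its ends. Up to symmetry there are two cases.
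\begin{itemize}
\item Two neighbouring chords have the same direction, say $a_1b_1$ and $a_2b_2$. Replace these two chords by $a_1a_2$ and $b_1b_2$. This merely reverses a segment of the cycle.
\item The cycle traverses $a_1b_1$, $b_2a_2$, $a_3b_3$, in these directions and in this cyclic order. The rest of it then consists of paths from $b_1$ to $b_2$, from $a_2$ to $a_3$, and from $b_3$ to $a_1$. Replace the three chords by $a_1a_2$, $a_3b_1$ and $b_2b_3$.
\end{itemize}
In both cases we again have a single cycle, and its three chords can be drawn disjointly in $D$ with only one crossing of $\cL$ in total. Deleting the auxiliary edge leaves a $\bd$-path $P'$ that crosses $\cL$ fewer times than $P$ does. By Lemma~\ref{local}, $P'=\psi(P)$ for a $\bd$-homeomorphism $\psi$. Now $\psi^{-1}(\cL)$ contradicts the choice of $\cL$.
\end{proof}

The general case follows by the induction in~\cite{ghr}.

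\begin{proof}[Proof of Theorem~\ref{bound}]
Write $\cM=\{P_1,\dots,P_n\}$. We show that $\phi$ can be chosen so that $\phi(\cL)$ meets $\cM$ only in crossings and
\begin{equation}\label{refined}
|\phi(\cL)\cap P_i|\le 2k\,3^{i-1}\qquad(1\le i\le n).
\end{equation}
These bounds sum to $k(3^n-1)$. As $P_1$ is non-separating, Theorem~\ref{single} lets us assume that $\cL$ crosses $P_1$ at most $2k$ times. Cutting along $P_1$ turns $\cL$ into a linkage of size at most $3k$, to which we apply induction with $P_2,\dots,P_n$. The resulting homeomorphism fixes both copies of $P_1$ pointwise, so it induces a $\bd$-homeomorphism of $\Sg$.
\end{proof}

\section{Words, Grids and Faces}\label{tools}
This section contains the three lemmas needed for Theorem~\ref{protect}. The first concerns word equations.

A \emph{symbol} is a constant, a variable $X$, or a reversed variable $\bar X$. We set $\bar{\bar X}=X$, and $\bar c=c$ for each constant $c$. An \emph{equation} $U=V$ is a pair of words of symbols, and its \emph{length} is $|U|+|V|$. It is \emph{quadratic} if each of its variables occurs exactly twice, counting reversed occurrences.

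A \emph{solution} $h$ assigns a possibly empty word of constants to each variable so that $h(U)=h(V)$. Here $h$ fixes the constants, and $h(\bar X)$ is $h(X)$ read backwards. The \emph{size} of $h$ is $\|h\|:=|h(U)|$. A solution $f$ \emph{undercuts} $h$ if $\|f\|<\|h\|$ and $|f(X)|\le|h(X)|$ for every variable $X$. A solution is \emph{minimal} if no solution undercuts it.

The proof below is the classical argument by Nielsen transformations (see Robson and Diekert~\cite{rd}, who follow Matiyasevich). We check that it applies to every minimal solution, and not just to a shortest one.

\begin{lemma}\label{words}
A minimal solution of a quadratic equation of length at most $m-2$ has size less than $2^{m^m}$.
\end{lemma}

\begin{proof}
Given a non-empty quadratic equation $E$ with a minimal solution $h$, we define an equation $E'$ with a solution $h'$ by the first of the following rules that applies.
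\begin{enumerate}
\item If $h(X)$ is empty for some variable $X$, erase $X$ and $\bar X$.
\item If both sides end in constants, these are equal; cancel them.
\item Otherwise the sides end in symbols $x$ and $y$, where $x$ is not a constant and $|h(x)|\ge|h(y)|\ge1$. We have $y\notin\{x,\bar x\}$, or else this variable occurs nowhere else and giving it the empty word undercuts $h$. Substitute $xy$ for $x$ and $\bar y\bar x$ for $\bar x$, and cancel the final $y$ from both sides. Define $h'(x)$ by $h(x)=h'(x)h(y)$.
\end{enumerate}
On the other remaining variables, $h'$ agrees with $h$.

The equation $E'$ is quadratic and no longer than $E$. The solution $h'$ is minimal, because undoing the rule turns a solution undercutting $h'$ into one undercutting $h$. Also $\|h\|\le2\|h'\|+1$. Indeed, in rule (3) we have $\|h\|=\|h'\|+|h(y)|$, and $y$ or $\bar y$ still occurs in $E'$.

Rules (1) and (2) shorten the equation, and rule (3) reduces the size. So by iterating we reach the empty equation, whose solution has size $0$. No equation appears twice along the way, since no word $h(X)$ ever grows, and so the later solution would undercut the earlier one. The equations have length at most $m-2$ and involve at most $m-2$ symbols altogether, so there are at most $m^m$ of them. As $\|h\|+1$ drops by a factor of at most $2$ in each step, the lemma follows.
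\end{proof}

A \emph{grid} is a Cartesian product of two paths, drawn with horizontal \emph{rows} and vertical \emph{columns}.

\begin{lemma}\label{menger}
In a grid with more than $p$ rows, let $A$ be a set of $p$ vertices of the top row and $B$ a set of $p$ vertices of the bottom row. Then there are $p$ disjoint paths joining the $i$th vertex of $A$ from the left to the $i$th vertex of $B$, for $1\le i\le p$.
\end{lemma}

\begin{proof}
A set of fewer than $p$ vertices misses some row, some column meeting $A$, and some column meeting $B$. By Menger's theorem there are $p$ disjoint $A$-$B$ paths. By planarity they preserve the order.
\end{proof}

For the last lemma, let $G$ be a loopless graph embedded in a closed surface of Euler genus $g$. Suppose that $\Pi$ has size $k$ and that $\cL$ is the \emph{only} $\Pi$-linkage in $G$. Then
\begin{equation}\label{shortcut}
\text{no edge outside $\cL$ has both ends on the same path of $\cL$,}
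\end{equation}
since such an edge would be a shortcut giving a second $\Pi$-linkage.

The \emph{facial walks} of an embedded graph $J$ are the closed walks traced by the boundary circles of a thin neighbourhood of $J$. If $J$ is non-empty and has $f$ facial walks, then Euler's formula gives $|V(J)|-|E(J)|+f\ge2-g$.

\begin{lemma}\label{euler}
Let $F$ be a non-empty set of edges outside $\cL$ whose ends lie on $\cL$. Let $J$ consist of $F$ and the paths of $\cL$ that meet it. For a facial walk $W$ of $J$, let $r(W)$ be the number of times $W$ traverses an edge of $F$. Then $r(W)\ge2$ for all $W$, and
\[
\sum_W\bigl(r(W)-2\bigr)\le2(k+g)-4.
\]
\end{lemma}

\begin{proof}
A facial walk with $r(W)=0$ would run all the way around a path of $\cL$ that meets no edge of $F$, and $J$ contains no such path. By~\eqref{shortcut}, $r(W)\ne1$. Since $|V(J)|-|E(J)|\le k-|F|$, there are at least $|F|+2-k-g$ facial walks. Finally, $\sum_W r(W)=2|F|$.
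\end{proof}

\section{From Protected Vertices to Grids}\label{main}
Let $\cL$ be a $\Pi$-linkage in an embedded graph $G$. We say that $\cL$ \emph{crosses a grid of width $N$} if $G$ contains a grid $\Gamma$ with $N$ columns and $N+1$ rows such that
\begin{itemize}
\item the perimeter of $\Gamma$ bounds a closed disk $R$ with $G\cap R=\Gamma$;
\item every column is a subpath of $\cL$, and no row has an edge in $\cL$; and
\item $\Gamma$ contains no terminal.
\end{itemize}
We deduce Theorem~\ref{protect} from the next theorem, whose proof is postponed to Section~\ref{reroute}.

\begin{theorem}\label{grid}
Let $G$ be a loopless graph embedded in a closed surface of Euler genus $g$, and let $\Pi$ be a pattern of size $k\ge1$. Put $m=10k+6g$ and $N=2^{m^m}$. If $\cL$ is the only $\Pi$-linkage in $G$, then $\cL$ does not cross a grid of width $N$.
\end{theorem}

The minimal counterexample in the following proof, and the exclusion of peaks, are as in~\cite{ghr,mazoit}.

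\begin{proof}[Proof of Theorem~\ref{protect}]
We may assume that $k\ge1$ and, by capping the holes, that $\Sg$ is closed. Put $s=k+g$ and $t=(s+1)N$. Suppose that some $(t+2)$-protected vertex $v$ is not redundant. After discarding the innermost and outermost cycles, we have the following.
\begin{itemize}
\item[(a)] Disjoint cycles $C_1,\dots,C_t$ of $G$ bound disks $\D_1\subset\dots\subset\D_t$, with $v\in\inte(\D_1)$ and with no terminal in $\D_t$.
\item[(b)] $G$ has a $\Pi$-linkage, and every $\Pi$-linkage contains $v$.
\end{itemize}
Among all such configurations in $\Sg$ with $|\Pi|=k$, allowing loops and parallel edges, choose one with $|V(G)|+|E(G)|$ minimum. Let $H=C_1\cup\dots\cup C_t$. The path through $v$ meets each $C_j$ in at least two vertices, so $H$ has no loops.

\begin{claim}\label{unique}
$G$ has only one $\Pi$-linkage $\cL$. It satisfies $V(\cL)=V(G)$ and $E(\cL)=E(G)-E(H)$. Moreover, $v$ is the only vertex in $\D_t$ that is not on $H$.
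\end{claim}

\begin{proof}[Subproof]
Let $\cL$ be any $\Pi$-linkage. By minimality, we cannot delete a vertex or edge outside $\cL\cup H$. Nor can we contract an edge of $H$ that is in $\cL$ or has an end off $\cL$, or suppress a vertex in $\D_t$ that is neither $v$ nor on $H$. Indeed, each operation preserves (a) and (b): the linkage $\cL$ survives, and a linkage avoiding $v$ in the smaller graph gives one in $G$. This proves the last two sentences of the claim. In particular, $E(\cL)$ does not depend on $\cL$.
\end{proof}

Thus $G$ is loopless and~\eqref{shortcut} holds. Give $v$ \emph{level} $0$ and the vertices of $C_j$ level $j$. Every edge $e$ of $\cL$ in $\D_t$ joins consecutive levels. For otherwise $e$ has both ends on some $C_j$, and a cycle of $C_j\cup e$ through $e$ can replace $C_j$ in (a). This new configuration is still minimum, but violates Claim~\ref{unique}.

Each vertex in $\D_t$ has two neighbours in $\cL$. Call it a \emph{peak} if both are on the level below, and a \emph{valley} if neither is. For example, $v$ is a valley.

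\begin{claim}\label{valleys}
There are no peaks, and every level contains a valley.
\end{claim}

\begin{proof}[Subproof]
Let $yxz$ be a subpath of $\cL$ in $\D_t$ with $y,z\in C_j$. Together with a subpath $Q$ of $C_j$, it bounds a disk that lies between $C_j$ and the level of $x$, and meets that level only in $x$. By~\eqref{shortcut}, $Q$ has an internal vertex $w$. By planarity, $w$ has no neighbour on the level of $x$.

So if $x$ is a peak, then $w$ is a peak one level lower; but level $1$ has no peak. If $x$ is a valley, then $w$ is a valley one level higher; and level $0$ has a valley.
\end{proof}

\begin{claim}\label{few}
$C_t$ contains fewer than $2s$ valleys.
\end{claim}

\begin{proof}[Subproof]
The graph $\cL\cap\D_t$ consists of the $u$ valleys on $C_t$, together with $c$ disjoint paths that pair up the other vertices of $C_t$. These paths divide $\D_t$ into $c+1$ faces, which share the $2c+u$ edges of $C_t$. Lemma~\ref{euler}, with $F=E(C_t)$, gives $(2c+u)-2(c+1)\le2s-4$.
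\end{proof}

Let $a=sN$, so that $t=a+N$. As there are no peaks, a path of $\cL$ that goes up one level keeps ascending until it reaches $C_t$, and distinct ascending paths never merge. Each valley below level $a$ starts two of them. Hence at least $2a$ vertices of $C_a$ are not valleys. The ascending paths from the non-valleys of $C_a$ will be our \emph{columns}. They divide the annulus between $C_a$ and $C_t$ into at least $2sN$ \emph{sectors}.

Suppose that a sector contains a vertex that is on no column. The lowest such vertex is a valley. If $x$ is a valley in the sector below level $t$, then the disk in the proof of Claim~\ref{valleys} is disjoint from the columns, so the sector contains a valley one level above $x$. Hence the sector contains a valley on $C_t$.

By Claim~\ref{few}, this happens for fewer than $2s$ sectors. So there are $N-1$ consecutive sectors in which every vertex is on a column. Their union is a disk, in which $G$ is a grid with $N$ columns and with rows on $C_a,\dots,C_t$. Thus $\cL$ crosses a grid of width $N$, contrary to Theorem~\ref{grid}.
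\end{proof}

\section{Rerouting in a Grid}\label{reroute}
It remains to prove Theorem~\ref{grid}.

\begin{proof}[Proof of Theorem~\ref{grid}]
Suppose that $\cL=\{L_1,\dots,L_k\}$ crosses a grid $\Gamma$ of width $N$, drawn in the disk $R$. Delete from $\cL$ the edges and internal vertices of the columns. Apart from paths of $\cL$ that avoid $\Gamma$, what remains consists of
\begin{itemize}
\item at most $2k$ \emph{tails}, each joining a terminal to $\Gamma$, and
\item \emph{ears}, each having both ends on $\Gamma$.
\end{itemize}
Every vertex of the top or bottom row is an end of exactly one tail or ear.

Let $F$ be the set of edges of these two rows, and let $J$ be as in Lemma~\ref{euler}. Each edge of $F$ is traversed once by the facial walks of $J$ outside $R$. Such a walk alternates between a piece of the perimeter (an edge of $F$, or the first or last column) and an ear or tail, where a tail is traversed out and back. Call an edge of $F$ \emph{good} if its walk consists of two edges of $F$ and two ears, and \emph{bad} otherwise. Deleting the bad edges splits the top and bottom rows into paths, which we call \emph{blocks}.

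\begin{claim}\label{blocks}
There are at most $m-6$ blocks. Each end of a tail on $\Gamma$ is a block by itself. The other blocks come in pairs, and the ears join the vertices of a block to those of its partner, either in the same order or in the reverse order.
\end{claim}

\begin{proof}[Subproof]
By Lemma~\ref{euler}, the walks with $r(W)\ge3$ account for at most $3(2k+2g-4)$ bad edges, since $r\le3(r-2)$ for $r\ge3$. Every other bad edge is on a walk with $r(W)=2$ that contains a tail or the first or last column. There are at most $2k+2$ such walks. So there are at most $10k+6g-8$ bad edges, and at most $m-6$ blocks.

No good edge is incident with a tail. The involution that exchanges the two ends of every ear maps good edges to good edges, so it maps each remaining block isomorphically onto a block. If it mapped a block to itself, it would fix a vertex or exchange the ends of an edge. The first is impossible, and the second contradicts~\eqref{shortcut}.
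\end{proof}

Give the vertices of $L_i$ colour $i$. We now label the blocks by symbols. The end of a tail is labelled by its colour, regarded as a constant. For each pair of blocks we take a new variable $X$. One block is labelled $X$, and its partner is labelled $X$ or $\bar X$ according as the ears preserve or reverse the left-to-right order. Let $U$ and $V$ be the words of labels along the top and bottom rows. Then $U=V$ is a quadratic equation of length at most $m-6$.

Let $h(X)$ be the word of colours along a block labelled $X$. The two ends of an ear have the same colour, and so do the two ends of a column. Hence $h$ is a solution, of size $N$. By Lemma~\ref{words}, some solution $f$ undercuts $h$.

For each variable $X$, keep any $|f(X)|$ of its $|h(X)|$ ears, and recolour them so that they spell $f(X)$ along a block labelled $X$. Keep all the tails, with their old colours. The ends of the kept ears and tails form a set $A$ in the top row and a set $B$ in the bottom row. From left to right, $A$ spells $f(U)$ and $B$ spells $f(V)$. These words are equal, so Lemma~\ref{menger} gives disjoint paths in $\Gamma$ that match $A$ to $B$ and join only vertices of equal colour.

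The union of these paths with the kept ears and tails has maximum degree at most $2$. Its vertices of degree $1$ are the terminals on the tails, and all ears and tails in one component have the same colour. So its path components join the terminals exactly as $\cL$ does. Adding the paths of $\cL$ that avoid $\Gamma$ gives a $\Pi$-linkage. Since $\|f\|<\|h\|$, this linkage omits an ear, and so it differs from $\cL$, a contradiction.
\end{proof}

The proof of Theorem~\ref{protect} is now complete. We end by showing that Theorem~\ref{bound} can replace Lemma~\ref{words}, with a better constant. The idea of cutting the thin strips and untangling the thick ones is from~\cite{ghr}, and ordering the strips by size is from~\cite{mazoit}.

\begin{theorem}\label{exponential}
Theorem~\ref{grid} also holds with $N=k\,5^{5k+3g}$. Consequently, for $k\ge1$, Theorem~\ref{protect} holds with $t(\Sg,k)=(k+g+1)\,k\,5^{5k+3g}+2$.
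\end{theorem}

\begin{proof}
Neither Claim~\ref{blocks} nor the reduction in Section~\ref{main} depends on the value of $N$. Suppose that $\cL$ crosses a grid of width $N$. There are $d<5k+3g$ pairs of blocks, say with $w_1\le\dots\le w_d$ ears. Put $k_j=k+w_1+\dots+w_j$, and choose $j\in\{0,\dots,d\}$ minimizing $k_j/5^j$. Counting the ends of ears and tails gives $k_d\ge N>5^dk_0$, so $j<d$. For $1\le i\le d-j$, the binomial theorem applied to $(3+2)^i$ gives
\begin{equation}\label{thick}
i\,w_{j+i}\ \ge\ k_{j+i}-k_j\ \ge\ (5^i-1)k_j\ >\ 2i\,3^{i-1}k_j.
\end{equation}

Widen $R$ slightly at its sides. For each pair of blocks, attach a strip along the two blocks, with a twist if necessary, and draw their ears in parallel along it. In the resulting surface $\Omega$, the columns and ears form a linkage of size at most $k$. Let $P_i$ be a $\bd$-path across the $i$th strip that crosses each of its ears once. Cutting $\Omega$ along all of $P_1,\dots,P_d$ leaves a disk.

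Cut $\Omega$ along $P_1,\dots,P_j$ only, so that the linkage has size at most $k_j$. Apply~\eqref{refined} to $P_{j+1},\dots,P_d$, and reglue. We get a linkage in $\Omega$ that joins the same pairs of ends and crosses each $P_i$ some number $w_i'$ of times. By~\eqref{thick}, $w_i'\le w_i$ for all $i$, and $w_d'<w_d$. Keep $w_i'$ ears from the $i$th strip, and all the tails. After cutting along every $P_i$, the new linkage consists of disjoint arcs in a disk. These define a non-crossing pairing of the ends of the kept ears and tails, which joins up the terminals as $\cL$ does.

It suffices to realize this pairing by disjoint paths in $\Gamma$. There are at most $N$ pairs and there are $N+1$ rows. If some pair lies in the top row, choose one with no other end between its two vertices, and join it along that row. Move the other ends in the row one step down their columns, and discard the row. Treat the bottom row symmetrically. Each step uses up one pair and one row, so the rows always outnumber the pairs. When every remaining pair runs from top to bottom, Lemma~\ref{menger} applies. We obtain a $\Pi$-linkage that omits an ear, a contradiction.
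\end{proof}

\end{document}
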